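\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\PBr}{\mathsf{PBr}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\comp}{\mathsf{C}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lu}{\mathsf{l}}
\newcommand{\ru}{\mathsf{r}}

\title{\textbf{Little Bundles and Equivariant Families}}
\author{Claude}
\date{Autonomous unpublished manuscript}

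\begin{document}
\maketitle

\begin{abstract}\noindent
The little bundles operad is an operad of disk configurations whose complements carry maps to the classifying space of a group $G$. Müller and Woike proved that its fundamental groupoid is equivalent to the operad of parenthesized $G$-braids, and that its categorical algebras are Quillen equivalent to braided $G$-crossed categories. We give a short proof of both statements for an arbitrary discrete group. The main tool is the ordinary braided category formed by the equivariant families of objects in a braided $G$-crossed category. The proof needs no homotopy colimits and no equivariant coherence theorem.\\[2ex]
\textbf{Keywords:} operad, little disks, braided crossed category, coherence, equivariantization
\end{abstract}

\tableofcontents

\section{Introduction}
Consider a configuration of little disks together with a map from its complement to the classifying space $BG$ of a discrete group. Such pairs can be glued along circles on which the maps agree, and they form the \emph{little bundles operad} $E_2^G$ of Müller and Woike \cite{MW}. The main result of that article, \cite[Theorems~4.11 and~4.13]{MW}, is an equivalence $\Phi:\PBr^G\to\Pi E_2^G$ from the operad of \emph{parenthesized $G$-braids} to the fundamental groupoid of $E_2^G$, together with the Quillen equivalence that it induces on categorical algebras. The algebras over $\PBr^G$ are Turaev's braided $G$-crossed categories \cite{Turaev}, with all coherence data weak. The result has been applied to Hochschild complexes \cite{SW} and to factorization homology \cite{KM}. We give a simpler proof of it in Theorems~\ref{thmmain} and~\ref{thmquillen}.

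The only earlier proof that we know is the one in \cite{MW}. It identifies the components of both operads with action groupoids of braid groups. For $E_2^G$ this takes two Serre fibrations, a description of an auxiliary space as a homotopy colimit by means of theorems of Hollander and Thomason, and the computation of a homotopy fiber. For $\PBr^G$ it takes Galindo's coherence theorem \cite{Galindo} for the operad without braiding, followed by an analysis of the relations that the braiding adds.

We compare each operad with its non-equivariant version instead. On the algebraic side, the families of objects in a braided $G$-crossed category that are indexed equivariantly by a $G$-set form an \emph{ordinary} braided category (Proposition~\ref{propfam}). Ordinary parenthesized braids therefore act on tensor products of orbits $(bX)_{b\in G}$. This action expresses every morphism of $\PBr^G$ in terms of its underlying parenthesized braid by one formula, \eqref{eqnnormal}, whose proof is a direct induction. The group action and the braiding are treated at once, and the braid relations never appear. On the topological side, once the disks are shrunk so that they do not touch, $E_2^G$ is a fiber bundle over the little disks operad, and its fibers are understood by cutting the complement open along arcs. The only motion of disks that we have to compute is the half twist of two disks.

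Apart from textbook facts, we use two published results, both of which are also used in \cite{MW}: the classical case of the trivial group (Theorem~\ref{thmclassical}) and, for the passage to algebras, the general theory of Berger and Moerdijk (Theorem~\ref{thmbm}). No result of \cite{MW} or \cite{Galindo} is assumed.

Several of the ideas have earlier sources. The holonomy labels and the use of unique lifts to verify relations come from \cite{MW}, and the effect of a half twist on holonomies goes back to Hurwitz \cite{Hurwitz}. The braiding of families is the known braiding of an equivariantization \cite{Kirillov,DGNO}, applied to formal coproducts; on index sets it is the braiding of crossed $G$-sets of Freyd and Yetter \cite{FY}. The closest construction is Galindo's strictification \cite[Section~4]{Galindo}, which uses families indexed by $G$ itself. These are multiplied index by index, and the result is again a crossed category. We multiply the index sets, which is what makes an ordinary braiding possible. Proving coherence through recursively defined normal forms is a familiar method, see e.g.\ \cite{BD}. Our contribution is the use of the braided category of families for this purpose, and the shorter comparison that results.

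\subparagraph{Index of notation.}
\begin{center}
\begin{tabular}{lll}
\textsc{Symbol} & \textsc{Explanation} & \textsc{Section}\\
$\comp(f)$, $\rho_f$ & complement of a configuration, radial retraction onto it & \ref{secoperad}\\
$p$ & forgetful map $E_2^G\to E_2$ & \ref{secoperad}\\
$b(o)$ & holonomy of a linear operation & \ref{secholonomy}\\
$U$ & forgetful map $\PBr^G\to\PBr$ & \ref{secgenrel}\\
$\Fam(\cat C)$ & category of equivariant families in $\cat C$ & \ref{secfam}\\
$b(t)$, $\nu_t$ & index and normalization of a term & \ref{secnormal}
\end{tabular}
\end{center}

\section{Little bundles over little disks}

\subsection{The operad $E_2^G$\label{secoperad}}
Let $\disk\subset\mathbb C$ be the closed unit disk. A \emph{configuration} $f\in E_2(r)$, $r\ge0$, consists of maps $f_j:\disk\to\disk$, $f_j(x)=z_j+R_jx$ with $R_j>0$ and $1\le j\le r$, whose images have disjoint interiors. Removing these interiors from $\disk$ leaves the compact set $\comp(f)$. The \emph{radial retraction}
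\[
\rho_f:\mathbb C\setminus\{z_1,\dots,z_r\}\longrightarrow\comp(f)
\]
sends $f_j(x)$ to $f_j(x/|x|)$ for $0<|x|\le1$, sends $x$ to $x/|x|$ for $|x|\ge1$, and fixes $\comp(f)$. The point $\rho_f(x)$ depends continuously on $(f,x)$.

We recall the definition of $E_2^G$ from \cite{MW}. Let $W(r)$ be the set of pairs $\langle f,\xi\rangle$ with $f\in E_2(r)$ and $\xi:\comp(f)\to BG$ continuous. Call a map $y\mapsto\langle f_y,\xi_y\rangle$ from a space $Y$ to $W(r)$ \emph{jointly continuous} if $y\mapsto f_y$ is continuous and $(y,x)\mapsto\xi_y(x)$ is continuous on $\{(y,x)\in Y\times\disk\mid x\in\comp(f_y)\}$. The set $W(r)$ carries the final topology for these maps. A map into $W(r)$ is then continuous if and only if it is jointly continuous (Appendix, Lemma~\ref{lemcont}). We use this criterion without further mention.

The colors of $E_2^G$ are the maps $\mathbb S^1\to BG$. For colors $\underline\varphi=(\varphi_1,\dots,\varphi_r)$ and $\psi$ one sets
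\[
E_2^G\binom{\psi}{\underline\varphi}:=\bigl\{\langle f,\xi\rangle\in W(r)\bigm|\xi|_{\mathbb S^1}=\psi,\ \xi f_j|_{\mathbb S^1}=\varphi_j\text{ for all }j\bigr\}\ .
\]
Operations are composed by composing the configurations and gluing the maps; this is continuous by the pasting lemma. Forgetting $\xi$ is a map of operads $p:E_2^G\to E_2$. We write $p$ also for the induced map $\Pi E_2^G\to\Pi E_2$ of fundamental groupoids.

A configuration is \emph{separated} if its closed disks meet neither each other nor $\mathbb S^1$. An operation $o$ is separated if $p(o)$ is.

\begin{lemma}\label{lembundle}
The inclusions of the subspaces of separated points into $E_2(r)$ and into $E_2^G\binom{\psi}{\underline\varphi}$ are homotopy equivalences. Between these subspaces, $p$ is a fiber bundle.
\end{lemma}

\begin{proof}
For $1/2\le\tau\le1$ put $f^\tau_j(x):=\tau f_j(\tau x)$ and
\begin{equation}\label{eqnshrink}
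H_\tau\langle f,\xi\rangle:=\bigl\langle f^\tau,\ x\mapsto\xi(\rho_f(x/\tau))\bigr\rangle\ .
\end{equation}
This homotopy preserves the colors, $H_1$ is the identity, and $f^\tau$ is separated for $\tau<1$. The first claim follows.

Let $f$ be separated. Choose Lipschitz functions $\chi_j:\mathbb C\to[0,1]$ with disjoint compact supports in the open unit disk such that $\chi_j=1$ on $f_j(\disk)$, and set
\[
\theta_{f'}(x):=x+\sum_{j=1}^r\chi_j(x)\bigl(f'_jf_j^{-1}(x)-x\bigr)\ ,
\]
where $f_j$ and $f'_j$ are regarded as affine maps of $\mathbb C$. For $f'$ near $f$ the sum has Lipschitz constant at most $1/2$. By the contraction principle, $\theta_{f'}$ is then a homeomorphism of $\mathbb C$, and $\theta_{f'}^{\pm1}(x)$ is continuous in $(f',x)$. It fixes all $x$ with $|x|\ge1$ and satisfies $\theta_{f'}f_j=f'_j$ on $\disk$. Hence $\langle f',\xi\rangle\mapsto(f',\langle f,\xi\theta_{f'}\rangle)$ is a local trivialization.
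\end{proof}

\subsection{Holonomies of linear operations\label{secholonomy}}
We base $\mathbb S^1$ at its top point $\ii$, orient circles counterclockwise and concatenate paths from left to right. Morphisms in categories are composed from right to left. For each $g\in G=\pi_1(BG)$ fix a based loop $\widehat g$ that represents it, with $\widehat e$ constant. In the rest of this section all colors are of this form, and we abbreviate
\[
E:=E_2^G\binom{\widehat h}{\widehat g_1,\dots,\widehat g_r}\ .
\]

A configuration, or an operation over it, is \emph{linear} if all centers $z_j$ are real. A morphism of $\Pi E_2(r)$ is \emph{linear} if it is represented by a path of linear configurations. The linear configurations with a given left-to-right order of the disks form a convex set in the coordinates $(z_j,R_j)$, and so do the separated ones among them. Two linear configurations with the same order are thus joined by exactly one linear morphism. Linearity is preserved by operadic composition and by permutations.

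For linear $f$, the map $\rho_f$ retracts the half plane $\{\operatorname{Im}>0\}$ onto $\comp(f)\cap\{\operatorname{Im}>0\}$, so the latter is contractible. Let $a_j$ be any path in it from $\ii$ to $f_j(\ii)$.

\begin{definition}
The \emph{holonomy} of a linear operation $o=\langle f,\xi\rangle$ is the tuple $b(o)\in G^r$ with entries $b_j(o):=[\xi a_j]$.
\end{definition}

Holonomy is constant along paths of linear operations, because we can take for $a_j$ the image of the straight segment under $\rho_f$. It is also multiplicative: if $b(o)=(b_1,\dots,b_r)$ and $b(o')=(b'_1,\dots,b'_n)$, then the paths $a_j\cdot f_j(a'_k)$ show that
\begin{equation}\label{eqnmult}
b(o\circ_jo')=(b_1,\dots,b_{j-1},\,b_jb'_1,\dots,b_jb'_n,\,b_{j+1},\dots,b_r)\ .
\end{equation}

\begin{lemma}\label{lemfiber}
Let $f$ be separated and linear, with disks in the order $\sigma(1),\dots,\sigma(r)$. The path components of the fiber $p^{-1}(f)\subset E$ are simply connected, and holonomy is a bijection from the set of these components to
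\begin{equation}\label{eqnproduct}
\Bigl\{b\in G^r\Bigm|\prod_{j=1}^r b_{\sigma(j)}\,g_{\sigma(j)}\,b_{\sigma(j)}^{-1}=h\Bigr\}\ .
\end{equation}
\end{lemma}

\begin{proof}
The fiber is the space of maps $\comp\to BG$ with prescribed values on $\partial\comp$, where $\comp=\comp(f)$. The surface $\comp$ is obtained from $\partial\comp$ by attaching the $r$ vertical segments from the points $f_j(\ii)$ up to $\mathbb S^1$, and then one $2$-cell. Take for $a_j$ an arc of the upper semicircle followed by the $j$-th segment. Then prescribing $b_j$ is the same as prescribing the map on this segment up to homotopy relative to its ends. The equation in \eqref{eqnproduct} says that the map extends over the $2$-cell.

Since $\pi_k(BG)=0$ for $k\ge2$, maps to $BG$ extend over all cells of dimension at least three. Thus homotopies on the segments extend to $[0,1]\times\comp$ relative to $\partial\comp$, which proves injectivity. Likewise, a loop in the fiber defines a map on $(\mathbb S^1\times\comp)\cup(\disk\times\partial\comp)$, and the remaining cells of $\disk\times\comp$ have dimension three or four. So the loop is contractible.
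\end{proof}

\subsection{Lifting paths of configurations}

\begin{proposition}\label{proptop}
The functor $p:\Pi E\to\Pi E_2(r)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is faithful.
\item Every operation is isomorphic to a separated linear one with disks in the order $1,\dots,r$.
\item For linear operations $o$ and $o'$, a linear morphism $p(o)\to p(o')$ lifts to a morphism $o\to o'$ if and only if $b(o)=b(o')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lembundle} we may restrict to the separated subspaces, where $p$ is a fiber bundle. For (c), note here that \eqref{eqnshrink} moves linear operations through linear operations. The base is path connected because $E_2(r)$ is, so path lifting gives (b). Moreover, all fibers are homeomorphic to the one in Lemma~\ref{lemfiber}. Hence $p$ is injective on fundamental groups, which is (a).

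For (c), lift the straight path from $p(o)$ to $p(o')$ to a path from $o$ to some $o''$. Then $b(o'')=b(o)$. The required lift exists if and only if there is a morphism $o''\to o'$ over the identity. By homotopy lifting, this means that $o''$ and $o'$ lie in the same path component of their fiber. By Lemma~\ref{lemfiber}, it means that $b(o'')=b(o')$.
\end{proof}

The \emph{half twist} is the path $\mu^\tau\in E_2(2)$, $0\le\tau\le1$, of separated configurations with radii $3/8$ and centers $z_1=-\frac12\exp(-\pi\ii\tau)$ and $z_2=-z_1$. The first disk starts on the left and passes above the second.

\begin{lemma}\label{lemtwist}
Let $r=2$, and let $o\in E$ lie over $\mu^0$ and have holonomy $(e,e)$. Then the half twist lifts to a path from $o$ to an operation with holonomy $(e,g_1)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lembundle} provides a lift $\langle\mu^\tau,\xi^\tau\rangle$. A path $a$ from $\ii$ to $\mu^\tau_j(\ii)$ that avoids the centers determines an element $[a]:=[\xi^\tau\rho_{\mu^\tau}a]$ of $G$, which does not change when $\tau$ and $a$ vary continuously. Let $a_1$ be the segment from $\ii$ to $\mu_1^\tau(\ii)$, and let $a_2^\pm$ be the broken line from $\ii$ via $(\pm1+\ii)/2$ to $\mu_2^\tau(\ii)$. The centers are avoided by $a_1$ for all $\tau$, by $a_2^+$ for $\tau\le1/2$, and by $a_2^-$ for $\tau\ge1/2$. Hence $[a_1]=[a_2^+]=e$, and the final holonomy is $(e,[a_2^-])$.

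At $\tau=1/2$ compare the loops $a_2^-\cdot(a_2^+)^{-1}$ and $a_1\cdot\mu_1^{1/2}|_{\mathbb S^1}\cdot a_1^{-1}$. Both wind once counterclockwise around $z_1=\ii/2$ within the half plane $\{\operatorname{Im}>-1/4\}$, which does not contain $z_2$. So they are homotopic in the complement of the centers, and $[a_2^-]=g_1$.
\end{proof}

\section{Parenthesized $G$-braids over parenthesized braids}

\subsection{The operad $\PBr^G$\label{secgenrel}}
A \emph{braided $G$-crossed category} is a monoidal category $(\cat C,\otimes,\one,\alpha,\lu,\ru)$ with a decomposition $\cat C=\coprod_{g\in G}\cat C_g$ and functors $X\mapsto gX$ for $g\in G$. Writing $|X|=g$ for $X\in\cat C_g$, one requires $|\one|=e$, $|X\otimes Y|=|X||Y|$ and $|gX|=g|X|g^{-1}$. In addition there are natural isomorphisms
\begin{gather*}
\beta^g:g(X\otimes Y)\to gX\otimes gY\ ,\qquad\varepsilon^g:g\one\to\one\ ,\qquad\gamma_{g,h}:g(hX)\to(gh)X\ ,\qquad\delta:eX\to X\ ,\\
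c_{X,Y}:X\otimes Y\to aY\otimes X\qquad\text{for }a=|X|\ .
\end{gather*}
Besides the pentagon and the triangle, the following axioms are imposed, where $a=|X|$ and $b=|Y|$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Each $g$ is a monoidal functor:
\[
\alpha(\beta^g\otimes\id)\beta^g=(\id\otimes\beta^g)\beta^g\,g(\alpha)\ ,\qquad\lu(\varepsilon^g\otimes\id)\beta^g=g(\lu)\ ,\qquad\ru(\id\otimes\varepsilon^g)\beta^g=g(\ru)\ .
\]
\item\label{A2} These functors form an action:
\[
\gamma_{gh,k}\gamma_{g,h}=\gamma_{g,hk}\,g(\gamma_{h,k})\ ,\qquad\gamma_{e,g}=\delta\ ,\qquad\gamma_{g,e}=g(\delta)\ .
\]
\item\label{A3} The transformations $\gamma$ and $\delta$ are monoidal:
\[
\beta^{gh}\gamma=(\gamma\otimes\gamma)\beta^g\,g(\beta^h)\ ,\qquad\varepsilon^{gh}\gamma=\varepsilon^g\,g(\varepsilon^h)\ ,\qquad(\delta\otimes\delta)\beta^e=\delta\ ,\qquad\varepsilon^e=\delta\ .
\]
\item\label{A4} The action preserves the crossed braiding:
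\[
(\gamma_{g,a}\otimes\id)\,\beta^g\,g(c_{X,Y})=(\gamma_{gag^{-1},g}\otimes\id)\,c_{gX,gY}\,\beta^g\ .
\]
\item\label{A5} The two hexagons commute:
\begin{align*}
\alpha\,(\beta^a\otimes\id)\,c_{X,Y\otimes Z}\,\alpha&=(\id\otimes c_{X,Z})\,\alpha\,(c_{X,Y}\otimes\id)\ ,\\
\alpha^{-1}c_{X\otimes Y,Z}\,\alpha^{-1}&=\bigl((\gamma_{a,b}\otimes\id)c_{X,bZ}\otimes\id\bigr)\,\alpha^{-1}(\id\otimes c_{Y,Z})\ .
\end{align*}
\end{enumerate}

The $G$-colored operad in groupoids $\PBr^G$ is presented by these data and axioms, so that its algebras in $\Cat$ are the braided $G$-crossed categories. The axioms \ref{A1}--\ref{A5} are the relations $(G1)$--$(G10)$ of \cite[Section~4.2]{MW}, grouped by their meaning. In the same way, the axioms of a braided monoidal category present the operad $\PBr$ of parenthesized braids. There is a map of operads
\[
U:\PBr^G\longrightarrow\PBr
\]
that erases all group elements, sends $\beta,\varepsilon,\gamma,\delta$ to identities, and sends $\alpha,\lu,\ru,c$ to the generators of the same name. Indeed, this makes \ref{A1}--\ref{A4} trivial and turns \ref{A5} into the usual hexagons.

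Fix $\underline g=(g_1,\dots,g_r)$, and let $\cat F^G$ be the free $\PBr^G$-algebra on objects $x_1,\dots,x_r$ with $|x_j|=g_j$. Its objects are the \emph{terms} built from the $x_j$ and $\one$ by $\otimes$ and the symbols $g(-)$. Its morphisms are obtained from identities and from the eight kinds of structure isomorphisms, evaluated at terms, by composition, inversion, $\otimes$ and $g(-)$. The groupoid $\PBr^G\binom{h}{\underline g}$ is the full subcategory on the terms of degree $h$ in which each $x_j$ occurs exactly once. Similarly, $\PBr(r)$ is a full subcategory of the free braided monoidal category $\cat F$ on $x_1,\dots,x_r$, and $U$ extends to a functor $\cat F^G\to\cat F$.

\subsection{The braided category of equivariant families\label{secfam}}
\begin{definition}
An \emph{equivariant family} $A$ in a braided $G$-crossed category $\cat C$ consists of a left $G$-set $S$, objects $A_s\in\cat C$ for $s\in S$, and isomorphisms $u_g:gA_s\to A_{gs}$ for all $g$ and $s$, such that
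\begin{equation}\label{eqnfamily}
u_{gh}\,\gamma_{g,h}=u_g\,g(u_h)\ ,\qquad u_e=\delta\ .
\end{equation}
A morphism $\phi:A\to A'$ consists of a $G$-map $\phi:S\to S'$ and morphisms $\phi_s:A_s\to A'_{\phi(s)}$ with $\phi_{gs}\,u_g=u_g\,g(\phi_s)$. We denote the resulting category by $\Fam(\cat C)$.
\end{definition}

By \ref{A2}, every object $X$ has an \emph{orbit}, namely the family $(bX)_{b\in G}$ with $u_g=\gamma_{g,b}$.

\begin{proposition}\label{propfam}
The category $\Fam(\cat C)$ is braided monoidal with the following structure.
\begin{itemize}
\item The product of families $A$ and $B$ indexed by $S$ and $S'$ is $(A_s\otimes B_{s'})_{(s,s')\in S\times S'}$, with the diagonal action on indices and the isomorphisms $(u_g\otimes u_g)\beta^g$.
\item The unit is the family with the single member $\one$ and $u_g=\varepsilon^g$.
\item The product of morphisms, the associator and the unitors are those of the cartesian product on indices and those of $\cat C$ on members.
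\item With $a=|A_s|$, the braiding $\widetilde c$ sends the index $(s,s')$ to $(as',s)$ and has the component
\[
(u_a\otimes\id)\,c:A_s\otimes B_{s'}\longrightarrow B_{as'}\otimes A_s\ .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The product and the unit satisfy \eqref{eqnfamily} by \ref{A3} and naturality of $\beta$. The associator and the unitors commute with the $u_g$ by \ref{A1}. The pentagon and the triangle hold on indices and on members.

Put $a':=gag^{-1}$, which is the degree of $A_{gs}$. The index map of $\widetilde c$ is bijective, and it is equivariant because $a'g=ga$. The components of $\widetilde c$ are invertible, and they commute with the $u_g$:
\begin{align*}
(u_g\otimes u_g)\beta^g\,g\bigl((u_a\otimes\id)c\bigr)
&=(u_{ga}\otimes u_g)(\gamma_{g,a}\otimes\id)\beta^g\,g(c)&&\text{by naturality of $\beta$ and \eqref{eqnfamily}}\\
&=(u_{a'g}\otimes u_g)(\gamma_{a',g}\otimes\id)\,c\,\beta^g&&\text{by \ref{A4}}\\
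&=(u_{a'}\otimes\id)\,c\,(u_g\otimes u_g)\beta^g&&\text{by \eqref{eqnfamily} and naturality of $c$.}
\end{align*}
So $\widetilde c$ is an isomorphism of families. It is natural because $c$ is natural and morphisms of families preserve degrees and commute with $u_a$.

It remains to check the hexagons at an index $(s,s',s'')$, where the first two members have degrees $a$ and $b$. Both sides of the first hexagon send this index to $(as',as'',s)$, and both sides of the second send it to $(abs'',s,s')$. On members, postcompose the equations \ref{A5} with $u_a\otimes(u_a\otimes\id)$ and with $(u_{ab}\otimes\id)\otimes\id$, respectively. By naturality of $\alpha$ and $c$, and by $u_{ab}\gamma_{a,b}=u_a\,a(u_b)$, they become
\[
\alpha\,\widetilde c\,\alpha=(\id\otimes\widetilde c)\,\alpha\,(\widetilde c\otimes\id)\ ,\qquad\alpha^{-1}\widetilde c\,\alpha^{-1}=(\widetilde c\otimes\id)\,\alpha^{-1}(\id\otimes\widetilde c)\ .\qedhere
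\]
\end{proof}

\subsection{Lifting parenthesized braids\label{secnormal}}
Since $\cat F$ is free, Proposition~\ref{propfam} yields a strict braided monoidal functor
\[
O:\cat F\longrightarrow\Fam(\cat F^G)
\]
that sends $x_j$ to the orbit of $x_j$. For each term $t\in\cat F^G$ we define an index $b(t)$ of the family $O(Ut)$ and an isomorphism $\nu_t:t\to O(Ut)_{b(t)}$ by recursion:
\begin{align*}
b(x_j)&=e\ ,&b(\one)&=\star\ ,&b(t\otimes t')&=(b(t),b(t'))\ ,&b(gt)&=g\,b(t)\ ,\\
\nu_{x_j}&=\delta^{-1}\ ,&\nu_\one&=\id\ ,&\nu_{t\otimes t'}&=\nu_t\otimes\nu_{t'}\ ,&\nu_{gt}&=u_g\,g(\nu_t)\ .
\end{align*}
If each variable occurs once in $t$, then the index set of $O(Ut)$ has one factor $G$ for each variable, and we identify it with $G^r$. The entry $b_j(t)$ is then the product of the group elements that act on $x_j$, with the outermost one first. For example, $t=g(hx_2\otimes x_1)$ has $b(t)=(g,gh)$, and the target of $\nu_t$ is $(gh)x_2\otimes gx_1$.

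The next lemma recovers a morphism with given source and target from its image under $U$.

\begin{lemma}\label{lemnormal}
For every morphism $m:t\to t'$ in $\cat F^G$, the morphism of families $O(Um)$ sends the index $b(t)$ to $b(t')$, and
\begin{equation}\label{eqnnormal}
m=\nu_{t'}^{-1}\circ O(Um)_{b(t)}\circ\nu_t\ .
\end{equation}
\end{lemma}

\begin{proof}
The assertion holds for identities and is preserved by composition, inversion and $\otimes$. If it holds for $m$, then it holds for $g(m)$. Indeed, $\phi:=O(Um)=O(U(g(m)))$ is equivariant on indices, and
\[
\nu_{gt'}\,g(m)=u_g\,g(\phi_{b(t)})\,g(\nu_t)=\phi_{gb(t)}\,u_g\,g(\nu_t)=\phi_{b(gt)}\,\nu_{gt}\ .
\]
We are left with the structure isomorphisms. For these the assertion about indices is immediate from the definitions. For $\alpha,\lu,\ru$, equation \eqref{eqnnormal} is their naturality. For the other five, naturality and \eqref{eqnfamily} give, with $a=|t|$,
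\begin{align*}
\nu_{g(t\otimes t')}&=(u_g\otimes u_g)\beta^g\,g(\nu_t\otimes\nu_{t'})=\nu_{gt\otimes gt'}\,\beta^g\ ,\\
\nu_{g\one}&=\varepsilon^g=\nu_\one\,\varepsilon^g\ ,\\
\nu_{g(ht)}&=u_g\,g(u_h)\,g(h(\nu_t))=\nu_{(gh)t}\,\gamma_{g,h}\ ,\\
\nu_{et}&=\delta\,e(\nu_t)=\nu_t\,\delta\ ,\\
\widetilde c\ \nu_{t\otimes t'}&=(u_a\otimes\id)\,c\,(\nu_t\otimes\nu_{t'})=\nu_{at'\otimes t}\,c\ .
\end{align*}
These are the required equations, since $OU$ sends $\beta,\varepsilon,\gamma,\delta$ to identities and $c$ to $\widetilde c$.
\end{proof}

\begin{proposition}\label{propalg}
The functor $U:\PBr^G\binom{h}{\underline g}\to\PBr(r)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is faithful.
\item Every morphism $k$ with source $Ut$ lifts to a morphism with source $t$.
\item If $Ut=Ut'$ and $b(t)=b(t')$, then the identity of $Ut$ lifts to a morphism $t\to t'$.
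\end{enumerate}
\end{proposition}

\begin{proof}
Formula \eqref{eqnnormal} proves (a). By induction on $w\in\cat F$, the functor $U$ sends all members of $O(w)$ to $w$, and all isomorphisms $u_g$ of $O(w)$ to the identity. It follows by induction on $t$ and on $k$ that $U(\nu_t)=\id$ and that $U(O(k)_s)=k$ for every index $s$. So $O(k)_{b(t)}\,\nu_t$ is a lift as in (b), and $\nu_{t'}^{-1}\nu_t$ is a lift as in (c).
\end{proof}

\section{Comparison of the operads and of their categorical algebras}

\subsection{The equivalence of operads}
We start from the non-equivariant statement. It combines the coherence theorem of Joyal and Street \cite[Section~2]{JS} with the description of the braid groups as fundamental groups of configuration spaces. An operadic account, with a strict unit, is given in \cite[Chapters~5 and~6]{Fresse}.

\begin{theorem}\label{thmclassical}
There is a map of operads $\Phi_0:\PBr\to\Pi E_2$ that sends $\one$ to the empty configuration, $\otimes$ to $\mu^0$, the braiding to the half twist, and $\alpha,\lu,\ru$ to linear morphisms. It is an equivalence of groupoids in every arity.
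\end{theorem}

The direction of the half twist does not matter here, because complex conjugation is an automorphism of $E_2$ that fixes the linear configurations.

We define $\Phi$ on colors by $g\mapsto\widehat g$. For the generating operations, with any input colors, we choose
\begin{itemize}
\item as $\Phi(\one)$ the empty configuration with the constant map,
\item as $\Phi(gx_1)$ an operation over $x\mapsto x/2$ with holonomy $g$,
\item as $\Phi(x_1\otimes x_2)$ an operation over $\mu^0$ with holonomy $(e,e)$.
\end{itemize}
Such operations exist by Lemma~\ref{lemfiber}. The objects of $\PBr^G$ form a free operad, so this defines $\Phi$ on all objects. The operation $\Phi(t)$ is linear, its disks are ordered like the variables in $t$, and \eqref{eqnmult} gives
\begin{equation}\label{eqnbb}
b(\Phi(t))=b(t)\ .
\end{equation}

A map of colored operads in groupoids is an \emph{equivalence} if it is an equivalence on each groupoid of operations and every color of the target is equivalent to a color in the image. Here two colors are equivalent if there are unary operations between them that are mutually inverse up to isomorphism.

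\begin{theorem}\label{thmmain}
For any group $G$ and any choices as above, there is a unique extension to a map of operads $\Phi:\PBr^G\to\Pi E_2^G$ such that $p\Phi$ sends $c$ to the half twist followed by a linear morphism, and all other generating isomorphisms to linear morphisms. This map is an equivalence.
\end{theorem}

\begin{proof}
\begin{enumerate}[leftmargin=*]
\item \emph{Construction.} Let $\lambda_t:p\Phi(t)\to\Phi_0(Ut)$ be the linear morphism. For $m:t\to t'$ put
\[
\Psi(m):=\lambda_{t'}^{-1}\,\Phi_0(Um)\,\lambda_t:p\Phi(t)\longrightarrow p\Phi(t')\ .
\]
By uniqueness of linear morphisms, the $\lambda_t$ are compatible with operadic composition and permutations. So $\Psi:\PBr^G\to\Pi E_2$ is a map of operads, and it has the values on generators that the theorem prescribes for $p\Phi$.

We claim that $\Psi(m)$ lifts to a morphism $\Phi(m):\Phi(t)\to\Phi(t')$. The morphisms $m$ with this property are closed under composition, inversion, operadic composition and permutations, so it suffices to consider generators. For a generator other than $c$, the morphism $\Psi(m)$ is linear and $b(t)=b(t')$. The lift then exists by \eqref{eqnbb} and Proposition~\ref{proptop}(c). The target of $c:x_1\otimes x_2\to g_1x_2\otimes x_1$ has index $(e,g_1)$. Here we lift the half twist by Lemma~\ref{lemtwist}, and then the linear morphism by Proposition~\ref{proptop}(c).

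As $p$ is faithful, the lifts are unique. Therefore $\Phi$ is a map of operads, and it is the only one with the stated properties.

\item \emph{Faithfulness.} The functors $U$ and $\Phi_0$ are faithful by Proposition~\ref{propalg}(a) and Theorem~\ref{thmclassical}. Hence so is $\Psi=p\Phi$, and so is $\Phi$.

\item \emph{Fullness.} Let $\kappa:\Phi(t)\to\Phi(t')$ be given. Since $\Phi_0$ is full, $p(\kappa)=\lambda_{t'}^{-1}\Phi_0(k)\lambda_t$ for some $k:Ut\to Ut'$. Lift $k$ to $m:t\to t''$ by Proposition~\ref{propalg}(b), so that $Ut''=Ut'$. The morphism $\kappa\,\Phi(m)^{-1}:\Phi(t'')\to\Phi(t')$ lies over the linear morphism $\lambda_{t'}^{-1}\lambda_{t''}$. Thus $b(t'')=b(t')$ by Proposition~\ref{proptop}(c) and \eqref{eqnbb}. Proposition~\ref{propalg}(c) now gives $n:t''\to t'$ with $Un=\id$. Then $p\Phi(nm)=p(\kappa)$, and hence $\Phi(nm)=\kappa$.

\item \emph{Essential surjectivity on operations.} By Proposition~\ref{proptop}(b), it is enough to consider a separated linear operation $o$ with disks in the order $1,\dots,r$. Let $b=b(o)$ and $t:=b_1x_1\otimes\dots\otimes b_rx_r$, with any bracketing and with $t=\one$ for $r=0$. This term has the correct degree by Lemma~\ref{lemfiber}, and $\Phi(t)\cong o$ by Proposition~\ref{proptop}(c).

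\item \emph{Essential surjectivity on colors.} Any map $\mathbb S^1\to BG$ is homotopic to some $\widehat g$. Placing a homotopy and its reverse on the annulus $1/2\le|x|\le1$ gives unary operations in both directions. Each of their two composites deforms, relative to the boundary, to a radially constant map on $1/4\le|x|\le1$. In the notation of \eqref{eqnshrink} this is $H_{1/2}(\id)$, which is isomorphic to the identity operation.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Up to conventions about the position and orientation of the disks, the map constructed in \cite[Section~4.2]{MW} is of the form described in Theorem~\ref{thmmain}.
\end{remark}

\subsection{The Quillen equivalence}
We give $\Cat$ its canonical model structure, whose weak equivalences are the equivalences and whose cofibrations are the functors that are injective on objects. It is cofibrantly generated and cartesian monoidal. All objects are fibrant and cofibrant, so it is left proper and all operads are well-pointed. The free isomorphism, with its diagonal, is a cocommutative coalgebra interval. Hence \cite[Theorems~2.1 and~4.1]{BM} apply and read as follows.

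\begin{theorem}\label{thmbm}
The algebras over any colored operad in $\Cat$ form a model category with colorwise weak equivalences and fibrations. A map between $\Sigma$-cofibrant operads that is the identity on colors and an equivalence on all categories of operations induces a Quillen equivalence.
\end{theorem}

An operad in $\Cat$ is $\Sigma$-cofibrant if the permutations act freely on its objects. Indeed, trivial fibrations are surjective on objects and fully faithful, so an equivariant lift is obtained by lifting one object in each orbit. Since $\Phi$ changes the set of colors, one more step is needed.

\begin{theorem}\label{thmquillen}
For any group $G$, left Kan extension and restriction along $\Phi$ form a Quillen equivalence
\[
\Phi_!:\{\text{braided $G$-crossed categories}\}\ \rightleftarrows\ \{\text{$\Pi E_2^G$-algebras in $\Cat$}\}:\Phi^*\ .
\]
\end{theorem}

\begin{proof}
Let $\iota:Q\to\Pi E_2^G$ be the inclusion of the full suboperad on the colors $\widehat g$. Permutations act freely on terms and on configurations, so $\PBr^G$ and $Q$ are $\Sigma$-cofibrant. By Theorems~\ref{thmmain} and~\ref{thmbm}, the map $\PBr^G\to Q$ induces a Quillen equivalence. It remains to treat $\iota$.

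The functor $\iota^*$ preserves fibrations and weak equivalences. It also reflects weak equivalences: every color $\varphi$ is equivalent to some $\widehat g$, and this gives an equivalence of categories $B_{\widehat g}\to B_\varphi$ that is natural in the algebra $B$. The unit $A\to\iota^*\iota_!A$ is an isomorphism for free algebras $A$ because $Q$ is full. Every algebra is a reflexive coequalizer of free ones. Such coequalizers are computed colorwise, so $\iota^*\iota_!$ preserves them, and the unit is always an isomorphism. Therefore $\iota_!\dashv\iota^*$ is a Quillen equivalence \cite[Corollary~1.3.16]{Hovey}.
\end{proof}

\appendix
\section{Appendix: Continuous maps into $W(r)$}
The following argument uses the open sets of the fiberwise compact-open topology, cf.\ \cite{BB}.

\begin{lemma}\label{lemcont}
A map from a space to $W(r)$ is continuous if and only if it is jointly continuous.
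\end{lemma}

\begin{proof}
Jointly continuous maps are continuous by definition. For the converse it suffices to show that the identity of $W(r)$ is jointly continuous. The projection to $E_2(r)$ is continuous by the universal property of the final topology.

For $K\subset\disk$ closed and $V\subset BG$ open, let $N(K,V)$ be the set of all $\langle f,\xi\rangle$ with $\xi(K\cap\comp(f))\subset V$. Under a jointly continuous map from $Y$, the preimage of its complement is the projection to $Y$ of the closed set
\[
\{(y,x)\mid x\in K\cap\comp(f_y),\ \xi_y(x)\notin V\}\subset Y\times\disk\ .
\]
This projection is closed because $\disk$ is compact. So $N(K,V)$ is open. If now $\xi(x)\in V$, then $\langle f,\xi\rangle\in N(K,V)$ for some closed neighborhood $K$ of $x$ in $\disk$. On the neighborhood $N(K,V)\times K$ of $(\langle f,\xi\rangle,x)$, evaluation takes values in $V$ wherever it is defined. Hence evaluation is continuous.
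\end{proof}

\end{document}
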